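\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\zfc{\mathsf{ZFC}}
\newcommand\atr{\mathsf{ATR}_0}
\newcommand\aca{\mathsf{ACA}_0}
\newcommand\DOM{\mathsf{DOM}}
\newcommand{\PI}{\boldsymbol\Pi}
\newcommand{\SIGMA}{\boldsymbol\Sigma}
\newcommand{\DELTA}{\boldsymbol\Delta}
\newcommand\pone{\PI^1_1{-}\mathsf{CA}_0}
\newcommand\ptwo{\PI^1_2{-}\mathsf{CA}_0}
\newcommand\N{\mathbb{N}}
\newcommand\BB{\mathbb{B}}
\newcommand\UU{\mathcal{U}}
\newcommand\res{{\upharpoonright}}

\begin{document}
\title[Reverse Mathematics of $\SIGMA^1_2$ Measurability]{The Reverse Mathematics of\\ $\SIGMA^1_2$ Measurability}
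\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03B30 (primary), 03F35, 03E15, 28A05 (secondary)}
\keywords{reverse mathematics, Lebesgue measure, Ramsey property, determinacy, dominating real}

\begin{abstract}
We prove that, over $\aca$, the Lebesgue-regularity of $\SIGMA^1_2$ sets has exactly the same $\Pi^1_3$ consequences as $\ptwo$, although it does not imply $\PI^1_2$-Comprehension. In particular, it implies determinacy for each finite level of the difference hierarchy over the $F_\sigma$ sets. Measurability and the Baire property for $\SIGMA^1_2$ sets have the same strength, and so does the Ramsey property for $\DELTA^1_2$ or $\SIGMA^1_2$ sets.
\end{abstract}
\maketitle

\section{Introduction}
A set of reals is $\SIGMA^1_2$ if it is a continuous image of a coanalytic set. Lusin \cite{Lu25} asked whether such sets are Lebesgue-measurable. By work of G\"odel \cite{Go38} and of Martin and Solovay \cite{MS70}, the statement that they are is independent of $\zfc$ and adds nothing to its consistency strength. This article determines the strength that the statement has by itself, when it is added to a weak subsystem of second-order arithmetic.

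Following Aguilera, Kouptchinsky, and Yokoyama \cite{AKY}, we distinguish two formalizations. A set $A$ is \textit{Lebesgue-regular} if for each $\varepsilon>0$ there are a closed set $F$ and an open set $U$ with
\[F\subset A\subset U\quad\text{and}\quad\lambda(U\setminus F)<\varepsilon.\]
It is \textit{Lebesgue-measurable} if, in addition, the number $\lambda(A)$ determined by these approximations exists.

Yu \cite{Yu93} proved in $\atr$ that Borel sets are measurable. Answering a question of Simpson, the authors of \cite{AKY} showed that over $\atr$ the regularity of analytic sets amounts to $\SIGMA^1_1$-Induction, and their measurability to $\pone$. Two levels higher, Shelah \cite{Sh84} showed that $\SIGMA^1_3$ measurability over $\zfc$ requires an inaccessible cardinal, and Horowitz and Shelah \cite{HS} obtained an analogue over Zermelo set theory. Our main theorem settles the level in between.

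\begin{theorem}\label{TheoremMain}
The following theories prove the same $\Pi^1_3$ sentences.
\begin{enumerate}
\item $\aca$ $+$ ``all $\SIGMA^1_2$ sets are Lebesgue-regular''; and
\item $\ptwo$.
\end{enumerate}
\end{theorem}

Thus the two theories have the same provably recursive functions and the same proof-theoretic ordinal. For analytic sets, regularity is an induction axiom, and it holds in every $\omega$-model of $\atr$. For $\SIGMA^1_2$ sets, it produces winning strategies in games whose payoffs are Boolean combinations of $F_\sigma$ sets. The class $\Pi^1_3$ is optimal, since regularity implies the $\Sigma^1_3$ sentence ``there is a nonconstructible real.'' For other statements in the region of $\ptwo$, see Mummert and Simpson \cite{MuS05}, Heinatsch and M\"ollerfeld \cite{HM10}, Ko{\l}odziejczyk and Michalewski \cite{KM16}, and Pacheco and Yokoyama \cite{PY}.

The method applies to other classical regularity properties. The Ramsey theorems for open, arithmetical, Borel, and analytic sets correspond respectively to $\atr$, $\pone$, $\PI^1_1$ transfinite recursion, and $\SIGMA^1_1$ monotone induction; see \cite[V.9, VI.6, VI.7]{Simpson} and Tanaka \cite{Ta89}. We obtain the next two entries of this list.

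\begin{theorem}\label{TheoremAll}
Over $\aca$, each of the following has the same $\Pi^1_3$ consequences as $\ptwo$, and so does their conjunction.
\begin{enumerate}
\item All $\SIGMA^1_2$ sets are Lebesgue-measurable;
\item all $\SIGMA^1_2$ sets have the Baire property;
\item all $\DELTA^1_2$ sets are Ramsey; and
\item all $\SIGMA^1_2$ sets are Ramsey.
\end{enumerate}
\end{theorem}

For (1) and (2) the lower bound is easy, because both imply $\PI^1_2$-Comprehension by a direct coding. No such coding exists for the other statements.

\begin{theorem}\label{TheoremSeparation}
There is a $\beta$-model of $\pone$ in which all $\SIGMA^1_2$ sets are Lebesgue-regular and Ramsey, and $\PI^1_2$-Comprehension fails.
\end{theorem}

In \S\ref{SectReversals} we adapt arguments from the set theory of the reals to derive, from regularity, both $\pone$ and the existence of functions dominating $L[X]$. The central step is in \S\ref{SectDet}. A dominating function makes the innermost of a system of nested fixed points arithmetical on constructible arguments, and only constructible arguments arise in the computation of the system. So dominating functions remove the fixed points one at a time. This gives determinacy, and the lower bound then follows from M\"ollerfeld's analysis of $\ptwo$. The closest precedent for this step is Solovay's theorem \cite{So78} connecting hyperarithmetically encodable sets with $\Sigma^1_1$ inductive definitions. In \S\ref{SectCons} we obtain the upper bound by class forcing over arbitrary models of $\ptwo$. The theorems are assembled in \S\ref{SectConclusion}.

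\section{Preliminaries and notation}
Our reference for second-order arithmetic is Simpson \cite{Simpson}. Boldface classes allow set parameters. Sets of reals are given by formulas, and a $\DELTA^1_2$ set is given by a $\SIGMA^1_2$ formula and a $\PI^1_2$ formula which agree on all reals. We identify finite objects with numbers, and write $sk$ for the sequence $s$ followed by $k$. The relations $\leq^*$ and $\subset^*$ allow finitely many exceptions.

Models need not be $\omega$-models. We write $M\prec_2N$ if $M\subset N$ have the same first-order part and agree on all $\Sigma^1_2$ formulas with parameters in $M$.

\subsection{Constructible sets}
Over $\atr$ we use the interpretation of set theory from \cite[VII.3--4]{Simpson}. In it all sets are countable, ordinals are coded by wellorders, and $\Sigma_1$ formulas translate to $\Sigma^1_2$ formulas. In particular, ``$E$ enumerates the reals of $L_\alpha[X]$'' is $\Sigma^1_2$. So is ``$Y\in L[X]$ and $E$ enumerates the reals $<_XY$,'' where $<_X$ is the canonical wellordering of $L[X]$.

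In $\pone$ the ordinal $\omega_1^Z$ exists for every $Z$, and there are arbitrarily large admissible levels $L_\gamma[X]$. An arithmetical transfinite recursion can be carried out inside such a level. Hence, if its only set parameter is $X$, the reals it produces at ordinal stages belong to $L[X]$. We also use the following form of Shoenfield's theorem.

\begin{fact}[{\cite[VII.4--5]{Simpson}}]\label{FactL}
Let $M\models\pone$ and $X\in M$, and let $L[X]^M$ consist of the sets which $M$ believes to be in $L[X]$. Then $X\in L[X]^M\prec_2M$, and $L[X]^M$ satisfies $\pone$ and ``every set is in $L[X]$.'' If $M$ satisfies $\ptwo$, then so does $L[X]^M$.
\end{fact}

\subsection{Choice and recursion}\label{SectChoice}
The theory $\ptwo$ proves $\SIGMA^1_2$-Choice \cite[VII.6.9]{Simpson}, so in it the $\Sigma^1_2$ formulas are closed under number quantifiers. We use three consequences.

\textit{Selection.} For a $\SIGMA^1_2$ formula $\phi$, there is a sequence $(Y_n)$ such that $\exists Y\,\phi(n,Y)$ implies $\phi(n,Y_n)$. This follows from comprehension and choice.

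\textit{Recursion.} A function with $\SIGMA^1_2$ graph can be iterated along any wellorder, and the iteration is again $\SIGMA^1_2$. Indeed, the stages up to which the iteration exists form a set, and choice shows that this set is progressive.

\textit{Stabilization.} If sets $a^\xi\subset\N$ are defined in this way for all ordinals $\xi$, then there is $\alpha$ such that every $a^\xi$ is contained in $\bigcup_{\eta<\alpha}a^\eta$. To see this, select for each number a stage at which it appears, if there is one.

\subsection{Measure theory and Borel sets}
We work in $2^\N$, identified with $\mathcal P(\N)$ and with $2^\N\times2^\N$, and $\lambda$ is the coin-tossing measure. Binary expansion is continuous, preserves measure, and is injective off a countable set, so over $\aca$ the statements for $[0,1]$ are equivalent to ours. In $\aca$, open and closed sets have measures, which are the limits of the measures of their clopen approximations. A set is \textit{null} if there is a sequence of open supersets of it whose measures tend to $0$.

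We write $[Y]^\omega$ for the class of infinite subsets of $Y$. An infinite $Y$ is \textit{homogeneous} for $A$ if $[Y]^\omega$ is contained in $A$ or disjoint from it, and $A$ is \textit{Ramsey} if it has a homogeneous set.

Borel sets are given by codes. In $\atr$, every $\DELTA^1_1$ set is Borel \cite[V.3]{Simpson}, Borel sets are measurable \cite{Yu93}, and they have the Baire property, by the usual recursion on codes. The Galvin--Prikry theorem, that Borel sets are Ramsey, follows from $\PI^1_1$ transfinite recursion \cite{Ta89} and thus from $\ptwo$. Over $\aca$, the Ramsey property for arithmetical sets implies $\pone$ \cite[VI.6]{Simpson}.

\subsection{Games}
The \textit{parity game} given by $c:\N^{<\N}\to\{1,\dots,n\}$ is played as follows. Players I and II alternately choose the values of $x\in\N^\N$, and I wins if $\liminf_k c(x\res k)$ is even. The values of $c$ are called \textit{priorities}. Provably in $\aca$, every Boolean combination of a fixed number of $\SIGMA^0_2$ sets is the payoff of a parity game with a fixed number of priorities (see \cite[\S2]{KM16}). The following result of Ko{\l}odziejczyk and Michalewski builds on M\"ollerfeld \cite{Mo02} and Heinatsch and M\"ollerfeld \cite{HM10}.

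\begin{fact}[{\cite[\S6]{KM16}}]\label{FactKM}
Every $\Pi^1_3$ theorem of $\ptwo$ is provable, for some standard $n$, from $\aca$ and the determinacy of games at level $n$ of the difference hierarchy over $\SIGMA^0_2$.
\end{fact}

\section{Reversals}\label{SectReversals}
Let $\DOM$ be the statement
\[\forall X\ \exists g\in\N^\N\ \forall f\in\N^\N\cap L[X]\ (f\leq^*g).\]
We derive $\pone+\DOM$ from regularity and from the Ramsey property. Throughout this section we reason in $\aca$. The first lemma is a variant of the reversals in \cite{AKY}.

\begin{lemma}\label{LemmaEasy}
If all $\SIGMA^1_2$ sets are Lebesgue-regular, then $\{n\leq k:\phi(n)\}$ exists for every $k$ and every $\SIGMA^1_2$ formula $\phi$, so $\SIGMA^1_2$-Induction holds. If they are all measurable, or all have the Baire property, then $\PI^1_2$-Comprehension holds.
\end{lemma}
\begin{proof}
Let $A$ be the union of the cylinders $[0^{2n}1]$ for which $\phi(n)$ holds. If $F\subset A\subset U$ and $\lambda(U\setminus F)<2^{-2k-1}$, then for $n\leq k$ we have $\phi(n)$ exactly when $F$ meets $[0^{2n}1]$. This condition is arithmetical.

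If $\lambda(A)$ exists, then $\{n\leq k:\phi(n)\}$ is the only $E\subset[0,k]$ with
\[0\leq\lambda(A)-\sum_{n\in E}2^{-2n-1}\leq2^{-2k-2}.\]
So $\phi$ is arithmetical in $\lambda(A)$. Finally, if $U$ is open and $A\triangle U$ is meager, then $\phi(n)$ holds exactly when $U$ meets $[0^{2n}1]$.
\end{proof}

We cannot assume that $\lambda$ is subadditive along sequences which are merely definable. Sierpi\'nski's Fubini argument serves as a substitute.

\begin{lemma}\label{LemmaFubini}
Suppose that all $\SIGMA^1_2$ sets are Lebesgue-regular. Let $W\subset2^\N$ and $R\subset2^\N\times2^\N$ be $\SIGMA^1_2$, with $W\times W\subset R\cup R^{-1}$. Suppose that each section $R^y=\{x:(x,y)\in R\}$ is contained in an open set of measure at most $1/4$. Then some closed set of positive measure is disjoint from $W$.
\end{lemma}
\begin{proof}
Let $C\subset R$ be closed, and write $C$ as a decreasing intersection of clopen sets $C_m$. The sets $\{y:\lambda(C_m^y)\geq\lambda(C)\}$ are clopen and decreasing, and they are nonempty by finite averaging. For $y$ in their intersection we have $\lambda(C)\leq\lambda(C^y)\leq1/4$. By regularity, $R$ is therefore contained in an open set $U$ with $\lambda(U)<0.32$.

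If $F\subset W$ is closed, then $F\times F\subset U\cup U^{-1}$, so $\lambda(F)<0.8$. By regularity again, $W$ is contained in an open set of measure less than $0.9$.
\end{proof}

The clopen sets
\[I_{n,k}=\{x: x(\langle n,k,i\rangle)=0\text{ for all }i<n+3\}\]
are independent, and $\lambda(I_{n,k})=2^{-n-3}$. If $n$ is fixed and a closed set $K$ misses $j$ of the sets $I_{n,k}$, then $\lambda(K)\leq(1-2^{-n-3})^j$. So if $\lambda(K)>0$, there is a function $g_K$, uniformly arithmetical in $K$, such that
\begin{equation}\label{eqBound}
K\cap I_{n,k}=\varnothing\ \to\ k\leq g_K(n).
\end{equation}

\begin{lemma}\label{LemmaPione}
If all $\SIGMA^1_2$ sets are Lebesgue-regular, then $\pone$ holds.
\end{lemma}
\begin{proof}
Let $T\subset\N^{<\N}$ be a tree, and call $s$ \textit{extendible} if it lies on a branch of $T$. Since a sequence of trees can be joined below a common root, it suffices to show that the extendible nodes form a set.

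Let $f(s)$ be the least $k$ such that $sk$ is extendible, or $0$ if there is none. By Lemma \ref{LemmaEasy}, this defines a total function, although we do not know yet that it is a set. The formula $f(m)=k$ is a Boolean combination of $\SIGMA^1_1$ formulas, so it has the form $\exists Y\,\pi(m,k,Y)$ with $\pi\in\PI^1_1$. By $\SIGMA^1_2$-Induction, for each $n$ there is a finite sequence $\tau$ such that
\[\exists Y\,\forall m\leq n\ \pi(m,\tau(m),Y_m).\]
Thus the initial segments of $f$ exist and are recognized by a $\SIGMA^1_2$ formula.

Let $W=\bigcup_nI_{n,f(n)}$, and for $x\in W$ let $n(x)$ be the least $n$ with $x\in I_{n,f(n)}$. Put $(x,y)\in R$ if $x,y\in W$ and $n(x)\leq n(y)$. Both $W$ and $R$ are $\SIGMA^1_2$, and each $R^y$ is a clopen set of measure at most $\sum_n2^{-n-3}=1/4$. Lemma \ref{LemmaFubini} gives a closed set $K$ of positive measure disjoint from $W$. By \eqref{eqBound}, $f\leq g_K$ everywhere.

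Given $s$, consider the finitely branching tree of those $t\in T$ which extend $s$ and satisfy $t(i)\leq g_K(t\res i)$ for $|s|\leq i<|t|$. If it is infinite, then $s$ is extendible by K\"onig's lemma. If $s$ is extendible, then by $\SIGMA^1_1$-Induction this tree has extendible nodes of every length $\geq|s|$. So extendibility is arithmetical in $T$ and $g_K$.
\end{proof}

Over $\zfc$, the first case of the next lemma is due to Bartoszy\'nski \cite{Ba84} and Raisonnier and Stern \cite{RS85}, whose use of independent sets we follow. For the second case over $\zfc$, see \cite{IS89, BL99}.

\begin{lemma}\label{LemmaDom}
Suppose that all $\SIGMA^1_2$ sets are Lebesgue-regular, or that all $\DELTA^1_2$ sets are Ramsey. Then $\pone+\DOM$ holds.
\end{lemma}
\begin{proof}
In both cases we already have $\pone$. Fix $X$.

Assume regularity. Let $N_f=\{x:\exists^\infty n\ x\in I_{n,f(n)}\}$, let $W_\alpha$ be the union of the $N_f$ with $f\in L_\alpha[X]$, and let $W=\bigcup_\alpha W_\alpha$. If $(f_j)$ enumerates the functions in $L_\alpha[X]$, then $W_\alpha$ is covered by the open set $\bigcup_j\bigcup_{n>j}I_{n,f_j(n)}$, of measure at most $1/4$. Put $(x,y)\in R$ if there is $\alpha$ such that $x,y\in W_\alpha$ and $y\notin W_\beta$ for all $\beta<\alpha$. Lemma \ref{LemmaFubini} applies and gives a closed set $K$ of positive measure disjoint from $W$.

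After removing the cylinders in which $K$ has measure zero, we may assume that each nonempty $K_\sigma=K\cap[\sigma]$ has positive measure. Let
\[g(n)=\max\{g_{K_\sigma}(n):|\sigma|\leq n,\ K_\sigma\neq\varnothing\}.\]
Suppose that $f\in L[X]$ and $f\not\leq^*g$. By \eqref{eqBound}, each nonempty $K_\sigma$ meets $I_{n,f(n)}$ for infinitely many $n$. By finite extensions we then build a point of $K\cap N_f$, a contradiction.

Now assume the Ramsey property. An infinite set $a=\{a_0<a_1<\cdots\}$ with $a_0=0$ divides $\N$ into the intervals $[a_k,a_{k+1})$. Say that $a$ \textit{catches} the infinite set $x=\{x_0<x_1<\cdots\}$ if $x_i$ and $x_{i+1}$ lie in the same interval for infinitely many $i$.

Suppose that every $x$ is caught by some $a\in L[X]$, and let $a(x)$ be the $<_X$-least one. This total function has a $\SIGMA^1_2$ graph, so
\[A=\{x: x_0\text{ and }x_1\text{ lie in the same interval of }a(x)\}\]
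is $\DELTA^1_2$. Deleting finitely many elements of $x$ does not change $a(x)$. Hence every $x$ has a final segment in $A$ and, as the intervals are finite, a final segment outside $A$. So $A$ is not Ramsey.

Thus some $x$ is caught by no $a\in L[X]$. Let $g(n)$ be the third element of $x$ above $n$. Given a strictly increasing $f\in L[X]$, put $a_0=0$ and $a_{k+1}=f(a_k)+1$. If $n\in[a_k,a_{k+1})$ is large, then the next three elements of $x$ lie in different intervals, so $g(n)\geq a_{k+2}>f(n)$.
\end{proof}

\section{Proof of determinacy}\label{SectDet}
In this section we work in $\pone$ and prove the following.

\begin{theorem}\label{TheoremDet}
For each standard $n$, the theory $\pone+\DOM$ proves that all parity games with $n$ priorities are determined.
\end{theorem}

\subsection{Removing a fixed point}
An \textit{operator} of arity $n$ is a map
\[\Phi(Y_1,\dots,Y_n)=\{m:\phi(m,Y_1,\dots,Y_n,X)\}\]
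which is monotone in $Y_1,\dots,Y_n$, where $\phi$ is arithmetical and $X$ is a parameter. The next lemma is Spector's \cite{Sp61}. We include a proof to show that it is available in $\pone$.

\begin{lemma}\label{LemmaSpector}
Let $\Phi$ be a unary operator whose parameter is recursive in $Z$, and let $\delta=\omega_1^Z$. If $Y^\xi=\bigcup_{\eta<\xi}\Phi(Y^\eta)$ for $\xi\leq\delta$, then $Y^\delta$ is a fixed point of $\Phi$ and is the least $Y$ with $\Phi(Y)\subset Y$. Dually, iteration with intersections yields at stage $\delta$ a fixed point which is the greatest $Y$ with $Y\subset\Phi(Y)$.
\end{lemma}
\begin{proof}
Monotonicity gives $Y^\delta\subset\Phi(Y^\delta)$. By transfinite induction, $Y^\delta\subset Y$ whenever $\Phi(Y)\subset Y$.

Let $m\notin Y^\delta$. Every $Z$-recursive wellorder carries a family of sets $Y^a=\bigcup_{b<a}\Phi(Y^b)$, none of which contains $m$. This property of an index is $\Sigma^1_1(Z)$ and wellfoundedness is not, so some illfounded linear order carries such a family. Take $a_0>a_1>\cdots$ in it and let $Y=\bigcap_iY^{a_i}$. Then $\Phi(Y)\subset\Phi(Y^{a_{i+1}})\subset Y^{a_i}$ for all $i$, so $\Phi(Y)\subset Y$. Hence $\Phi(Y^\delta)\subset Y$, and so $m\notin\Phi(Y^\delta)$. The dual statement follows by taking complements.
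\end{proof}

\begin{lemma}\label{LemmaRemove}
Let $\Phi(\vec Y,Y')$ be an operator with parameter $X$. Let $\Theta(\vec Y)$ be either the least or the greatest fixed point of $\Phi(\vec Y,\cdot)$, with the same choice for all $\vec Y$. For every $g\in\N^\N$ there is an operator $\Psi$ with parameter $X\oplus g$ such that $\Psi(\vec Y)=\Theta(\vec Y)$ whenever each illfounded tree recursive in $X\oplus\vec Y$ has a branch $f\leq^*g$.
\end{lemma}
\begin{proof}
Taking complements of arguments and values, we may assume that $\Theta$ is the greatest fixed point. Then
\[m\in\Theta(\vec Y)\leftrightarrow\exists Y'\,\big(m\in Y'\subset\Phi(\vec Y,Y')\big),\]
so $\Theta$ is monotone and $\Sigma^1_1(X)$. Write this condition in normal form as $\exists f\,\forall k\ \theta(m,\vec Y\res k,f\res k)$, with $\theta$ recursive in $X$. Put $m\in\Psi(\vec Y)$ if
\[\exists d\in\N\ \exists\vec Z\subset\vec Y\ \exists f\leq g+d\ \forall k\ \theta(m,\vec Z\res k,f\res k),\]
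where the inclusion is coordinatewise. For fixed $d$, this says that a certain finitely branching tree has a branch. By K\"onig's lemma, $\Psi$ is arithmetical in $X\oplus g$. It is visibly monotone, and $\Psi(\vec Y)\subset\Theta(\vec Y)$ because $\Theta$ is monotone. Under the hypothesis on $\vec Y$, the reverse inclusion is witnessed by $\vec Z=\vec Y$.
\end{proof}

\subsection{Stable runs}
We have no $\SIGMA^1_2$-Choice with which to collect the intermediate results in the computation of a nested fixed point. We therefore treat the whole computation as a single set.

\begin{definition}
Let $\Phi$ be an operator of arity $n$ and let $\alpha_1,\dots,\alpha_n$ be ordinals. An \textit{address} is a sequence $u=(\xi_1,\dots,\xi_j)$ with $0\leq j\leq n$ and $\xi_i\leq\alpha_i$. The \textit{run} of $\Phi$ with lengths $\alpha_1,\dots,\alpha_n$ consists of sets $V_u$ and, for nonempty $u$, $Y_u$, such that:
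\begin{enumerate}
\item[(R1)] $Y_{u\xi}=\bigcup_{\eta<\xi}V_{u\eta}$ if $|u\xi|$ is odd, and $Y_{u\xi}=\bigcap_{\eta<\xi}V_{u\eta}$ if $|u\xi|$ is even;
\item[(R2)] $V_u=Y_{u\alpha_{j+1}}$ if $|u|=j<n$;
\item[(R3)] $V_u=\Phi(Y_{u\res1},\dots,Y_{u\res n})$ if $|u|=n$.
\end{enumerate}
The empty intersection is $\N$. The run is \textit{stable} if $V_u=V_{u\alpha_{j+1}}$ whenever $|u|=j<n$.
\end{definition}

For $|u|=n$, rules (R1) and (R2) determine $Y_{u\res1},\dots,Y_{u\res n}$ from the sets $V_w$ with $|w|=n$ and $w$ lexicographically below $u$. So the run exists and is unique, by arithmetical transfinite recursion. If $X$ is the parameter of $\Phi$, then all the sets $Y_u$ and $V_u$ belong to $L[X]$.

\begin{lemma}\label{LemmaStable}
For each standard $n\geq1$, the theory $\pone+\DOM$ proves that every operator of arity $n$ has a stable run.
\end{lemma}
\begin{proof}
The assertion is a schema over arithmetical formulas, and we prove it by external induction on $n$. The case $n=1$ is Lemma \ref{LemmaSpector}.

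Let $\Phi$ have arity $n+1$ and parameter $X$. Let $\Theta(\vec Y)$ be the least fixed point of $\Phi(\vec Y,\cdot)$ if $n+1$ is odd, and the greatest if $n+1$ is even. Take $g$ dominating $L[X]$, and let $\Psi$ be given by Lemma \ref{LemmaRemove}. By Fact \ref{FactL}, illfounded trees in $L[X]$ have branches in $L[X]$. Hence
\begin{equation}\label{eqAgree}
\Psi(\vec Y)=\Theta(\vec Y)\quad\text{for all }\vec Y\in L[X].
\end{equation}

By the induction hypothesis, $\Psi$ has a stable run $(Y'_u,V'_u)$, say with lengths $\alpha_1,\dots,\alpha_n$. Let $Z$ compute $X$ and this run, and put $\delta=\omega_1^Z$. Let $(Y_u,V_u)$ be the run of $\Phi$ with lengths $\alpha_1,\dots,\alpha_n,\delta$. We claim that
\begin{equation}\label{eqRuns}
V'_u=V_u=V_{u\delta}\quad\text{whenever }|u|=n.
\end{equation}
This is arithmetical in the two runs, so we may use lexicographic induction on $u$. If it holds below $u$, then by (R1) and (R2) the two runs have the same arguments at $u$:
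\[\vec Y:=(Y_{u\res1},\dots,Y_{u\res n})=(Y'_{u\res1},\dots,Y'_{u\res n}).\]
Since $\vec Y$ occurs in the run of $\Psi$, it is recursive in $Z$. The sets $Y_{u\xi}$ form the iteration of $\Phi(\vec Y,\cdot)$, so Lemma \ref{LemmaSpector} gives $V_u=V_{u\delta}=\Theta(\vec Y)$. Since $\vec Y$ occurs in the run of $\Phi$, it belongs to $L[X]$. So \eqref{eqAgree} gives $\Theta(\vec Y)=\Psi(\vec Y)=V'_u$. This proves \eqref{eqRuns}.

It follows that the runs agree at all addresses of length at most $n$. The stability condition for $\Phi$ holds at addresses of length less than $n$ because it holds for $\Psi$, and at addresses of length $n$ by \eqref{eqRuns}.
\end{proof}

\subsection{Strategies}
We pass from runs to strategies by the standard method of signatures; see Emerson and Jutla \cite{EJ91}.

\begin{proof}[Proof of Theorem \ref{TheoremDet}]
Given $c:\N^{<\N}\to\{1,\dots,n\}$, define an operator by
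\[s\in\Phi_c(Y_1,\dots,Y_n)\leftrightarrow
\begin{cases}
\exists k\ (sk\in Y_{c(s)})&\text{if I moves at }s,\\
\forall k\ (sk\in Y_{c(s)})&\text{if II moves at }s.
\end{cases}\]
Take a stable run of $\Phi_c$. For an address $u$ of length $j$, let $\bar u=u\alpha_{j+1}\cdots\alpha_n$. Stability gives $V_{\bar u}=V_u$.

We show that I wins from every position in $V_\varnothing$. Along with the current position $s$, she keeps an address $u=(\xi_1,\dots,\xi_n)$ such that $s\in V_u$ and $\xi_j=\alpha_j$ for all even $j$. She starts with $(\alpha_1,\dots,\alpha_n)$. Let $j=c(s)$ and $w=u\res(j-1)$. By (R3), she can ensure that the next position $t$ lies in $Y_{u\res j}$. If $j$ is even, then $Y_{u\res j}=V_w$, and she takes $\bar w$ as the new address. If $j$ is odd, then $t\in V_{w\eta}$ for some $\eta<\xi_j$, and she takes $\overline{w\eta}$. Choosing least codes makes this strategy arithmetical in the run.

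Suppose that the least priority $j$ which occurs infinitely often in a play is odd. From some point on, the $j$th entry of the address changes only at positions of priority $j$, and there it decreases. This is impossible, so I wins.

Symmetrically, II wins from every position outside $V_\varnothing$. He maintains $s\notin V_u$ and $\xi_j=\alpha_j$ for all odd $j$, and lowers $\xi_j$ at positions of even priority $j$.
\end{proof}

\section{Proof of conservation}\label{SectCons}
We now pass from a countable model of $\ptwo$ to one in which all $\SIGMA^1_2$ sets have the three regularity properties. The forcing notions are familiar ones, but they are proper classes of the ground model. The main task is to preserve $\PI^1_2$-Comprehension without using any stronger comprehension or induction.

\subsection{Forcing over models of $\ptwo$}
Fix a countable $M\models\ptwo$ and $Z\in M$.

\begin{definition}
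In $M$, an \textit{effective algebra} with parameter $Z$ is a $\Sigma^1_2(Z)$ class $\BB$ of subsets of $\N$ such that:
\begin{enumerate}
\item $(\BB,\subset)$ is a nontrivial Boolean algebra in which every sequence has a supremum; and
\item the maps $a\mapsto\lnot a$ and $(a_n)\mapsto\bigvee_na_n$ have $\Sigma^1_2(Z)$ graphs.
\end{enumerate}
The order is inclusion, but the operations need not be the set-theoretic ones.
\end{definition}

Such an algebra is complete for $\SIGMA^1_2$ families. Indeed, let $D_n\subset\BB$ be uniformly $\SIGMA^1_2$ classes containing $0$. Select $d_{n,i}\in D_n$ so that $i\in d_{n,i}$ whenever some member of $D_n$ contains $i$. Every member of $D_n$ is contained in $\bigcup_id_{n,i}$. Therefore
\begin{equation}\label{eqSup}
\sup D_n=\bigvee_id_{n,i},
\end{equation}
and these suprema form a sequence in $M$.

An ultrafilter $G$ on $\BB^M$ is \textit{generic} if, for every sequence $(a_n)\in M$ with $\bigvee_na_n\in G$, some $a_n$ belongs to $G$. Generic ultrafilters exist by the Rasiowa--Sikorski lemma. A \textit{name} is a sequence $\dot Y=(a_n)\in M$ of elements of $\BB$, and its value is $\{n:a_n\in G\}$. The model $M[G]$ has the first-order part of $M$, and its sets are the values of names. Sets in $M$ have names with entries $0$ and $1$.

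\begin{lemma}\label{LemmaForcing}
Let $G$ be generic for an effective algebra with parameter $Z$.
\begin{enumerate}
\item $M\prec_2M[G]$ and $M[G]\models\ptwo$.
\item In $M[G]$, every wellorder is isomorphic to a wellorder of $M$.
\item Let $g$ be the value of a $\Delta^1_2(Z)$ name. If $P\in M$ is $\Sigma^1_2(Z\oplus g)$ in $M[G]$, then $P$ is $\Sigma^1_2(Z)$ in $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{Arithmetical formulas.} Define the Boolean value $\|\theta\|$ of an arithmetical formula as usual, interpreting number quantifiers by countable suprema and infima. By external induction on $\theta$, using choice in $M$, the sequence of values of its numerical instances exists in $M$ and is a $\Sigma^1_2(Z)$ function of the names involved. By genericity, $M[G]\models\theta$ if and only if $\|\theta\|\in G$. So $M[G]$ satisfies arithmetical comprehension.

For any wellorder $\lhd$ of $M$ and any sequence $(a_n)$ indexed by its field, transfinite induction in $M$ gives
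\[\bigvee_na_n=\bigvee_n\Big(a_n\wedge\lnot\bigvee_{m\lhd n}a_m\Big).\]
By genericity, $\lhd$ remains a wellorder in $M[G]$. Applying this to the usual order of $\N$, we get the induction axiom, so $M[G]\models\aca$. A wellfounded tree of $M$ has a rank function, that is, a map into a wellorder which decreases along extensions. So it remains wellfounded, and $M$ and $M[G]$ agree on $\Sigma^1_1$ formulas.

\textit{Rank functions.} We claim that every wellfounded tree $T$ of $M[G]$ has, in $M[G]$, a rank function into a wellorder of $M$. Let $(t_s)$ be a name for $T$. In $M$, define by recursion
\[a^\xi_s=\lnot t_s\vee\bigwedge_k\bigvee_{\eta<\xi}a^\eta_{sk}.\]
These sets increase with $\xi$. By stabilization, there is $\alpha$ such that $a^\alpha_s=\bigvee_{\eta<\alpha}a_s^\eta$ for all $s$. Hence $a_s^\alpha=\lnot t_s\vee\bigwedge_ka^\alpha_{sk}$.

The set $Q=\{s:a_s^\alpha\notin G\}$ belongs to $M[G]$. It is contained in $T$, and each of its members has an immediate extension in $Q$. As $T$ has no branch, $Q$ is empty. So in $M[G]$ we may let $r(s)$ be the least $\xi<\alpha$ with $a_s^\xi\in G$. If $s\in T$, the recursion gives $r(sk)<r(s)$ for all $k$. This proves the claim.

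\textit{Comprehension and absoluteness.} Let $\phi(n,Y)$ be $\Sigma^1_2$. In normal form it says that, for some $W$, a tree $T(n,Y,W)$ is wellfounded. Let $\theta(n,Y,W,r,\alpha)$ be the arithmetical formula saying that $r$ is a rank function from this tree into the order $\alpha$. Given a name $\dot Y$, let $D_n$ consist of $0$ and all values
\[\|\theta(n,\dot Y,\dot W,\dot r,\alpha)\|,\]
where $\dot W$ and $\dot r$ are names and $\alpha$ is a wellorder of $M$. These classes are uniformly $\Sigma^1_2(Z,\dot Y)$. Let $b_n=\sup D_n$. By the claim and \eqref{eqSup},
\[M[G]\models\phi(n,Y)\ \leftrightarrow\ D_n\cap G\neq\varnothing\ \leftrightarrow\ b_n\in G.\]
So $(b_n)$ is a name for $\{n:\phi(n,Y)\}$, and $M[G]\models\ptwo$.

If $Y\in M$ and $M[G]\models\phi(n,Y)$, then for some wellorder $\alpha\in M$ the $\Sigma^1_1$ formula $\exists W\,\exists r\,\theta$ holds in $M[G]$. It then holds in $M$, so $M\models\phi(n,Y)$. The converse follows from $\Sigma^1_1$ absoluteness. This proves (1).

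For (2), let $r$ be a rank function, into a wellorder of $M$, for the tree of descending sequences of the given wellorder. Then $p\mapsto\min\{r(s):s\text{ ends in }p\}$ is an order embedding. Now use the comparability of wellorders in $M[G]$.

For (3), take $\phi$ defining $P$ from $Z\oplus g$. The classes $D_n$ are now uniformly $\Sigma^1_2(Z)$. Since $P\in M$, we can form
\[b=\bigwedge_{n\in P}b_n\wedge\bigwedge_{n\notin P}\lnot b_n\in G.\]
As $b\neq0$, we have $b\not\subset\lnot b$. Fix a number $i\in b\setminus\lnot b$. If $n\in P$ then $b\subset b_n$, and otherwise $b_n\subset\lnot b$. So $n\in P$ if and only if $i\in b_n$. By \eqref{eqSup}, this holds if and only if $i$ belongs to the supremum of some sequence from $D_n$, which is a $\Sigma^1_2(Z)$ condition.
\end{proof}

\subsection{Two effective algebras}
A \textit{slalom} is a sequence $S$ of finite sets with $|S(n)|\leq2^n$. It \textit{captures} $f$ if $f(n)\in S(n)$ for all large $n$. The first algebra comes from localization forcing (see \cite{BJ95}).

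\begin{lemma}\label{LemmaLoc}
There are a parameter-free effective algebra and a $\Delta^1_2$ name whose value is a slalom capturing every function in $M$.
\end{lemma}
\begin{proof}
Work in $M$. A \textit{condition} is a slalom $p$ with $\sup_n|p(n)|<\infty$, and stronger conditions are pointwise larger. Two conditions are compatible if and only if their pointwise union is a slalom. For a finite sequence $t$, let the \textit{cell} $P_t$ consist of the conditions $p$ which begin with $t$ and satisfy $|p(n)|\leq2^{n-1}$ for $n\geq|t|$. Every condition lies in a cell, and any two members of a cell are compatible.

For a countable, possibly empty, set $E$ of conditions, say that $p$ \textit{meets} $E$ if it is compatible with a member of $E$. Put
\[[E]=\{t:\text{every }p\in P_t\text{ meets }E\}.\]
This set is $\Pi^1_1(E)$. We claim that $[E]\subset[E']$ if and only if every condition which meets $E$ meets $E'$. One direction is trivial. For the other, suppose that $p$ meets $E$ but not $E'$. Let $q\in P_t$ be a common extension of $p$ and a member of $E$. Every member of $P_t$ is compatible with $q$, so $t\in[E]$, while $q$ shows that $t\notin[E']$.

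Thus the sets $[E]$ are ordered just as the regular open classes generated by the sets $E$. The supremum of the $[E_n]$ is $[\bigcup_nE_n]$. For the complement of $[E]$, select from each cell a condition not meeting $E$, where there is one, and let $E'$ be the set of selected conditions. No member of $E'$ meets $E$, and every condition meets $E\cup E'$. These two properties are $\Pi^1_1$, and they say exactly that $E$ and $E'$ generate complementary regular open classes. So the sets $[E]$ form an effective algebra.

Let $p_{n,k}$ be the condition with value $\{k\}$ at $n$ and $\varnothing$ elsewhere, and let $\|k\in\dot S(n)\|=[\{p_{n,k}\}]$. The conditions with $|p(n)|=2^n$ are dense, so the infimum of any $2^n+1$ of these values with the same $n$ is $0$. Hence $S$ is a slalom. Given $f\in M$, let $q_m(n)$ be $\{f(n)\}$ for $n\geq m$ and $\varnothing$ for $n<m$. Every condition is compatible with some $q_m$. So some $[\{q_m\}]$ is in $G$, and then $f(n)\in S(n)$ for all $n\geq m$.
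\end{proof}

The second algebra is a form of Mathias--Laver forcing relative to an ultrafilter; compare Louveau \cite{Lo76} and Mathias \cite{Ma77}.

\begin{lemma}\label{LemmaUltra}
Suppose that $M\models$ ``every set is in $L[Z]$.'' Then $M$ has a $\Delta^1_2(Z)$ nonprincipal ultrafilter $\UU$ which contains a homogeneous set for each Borel set. There are also an effective algebra with parameter $Z$ and a recursive name whose value is an infinite set $H$ with $H\subset^*Y$ for all $Y\in\UU$.
\end{lemma}
\begin{proof}
Work in $M$. By recursion along $<_Z$, assign to every set $C$ the $<_Z$-least infinite set $H_C$ such that $H_C\subset^*H_{C'}$ for all $C'<_ZC$ and, if $C$ is a Borel code, $H_C$ is homogeneous for the set it codes. Such a set exists: diagonalize the countable chain of earlier sets, and apply the Galvin--Prikry theorem below the result. Enumerations of initial segments of $<_Z$ are recognized by a $\Sigma^1_2(Z)$ formula, so this is a recursion as in \S\ref{SectChoice}.

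Let $\UU=\{Y:\exists C\ H_C\subset^*Y\}$. This is a $\Sigma^1_2(Z)$ filter containing the cofinite sets. It is an ultrafilter because each $\{x:\min x\in Y\}$ is Borel. Hence it is $\Delta^1_2(Z)$.

For a family $a$ of finite subsets of $\N$, put
\[\Gamma(a)=\big\{s:\{k:s\cup\{k\}\in a\}\in\UU\big\},\]
and let $\BB$ be the class of fixed points of $\Gamma$. The map $\Gamma$ has a $\Sigma^1_2(Z)$ graph and commutes with complements and binary intersections, so $\BB$ is a field of sets. Given $a_n\in\BB$, let $a=\bigcup_na_n$, and note that $a\subset\Gamma(a)$. The iteration $a^\xi=a\cup\bigcup_{\eta<\xi}\Gamma(a^\eta)$ stabilizes at the least fixed point containing $a$. This fixed point is $\bigvee_na_n$, and the iteration gives it a $\Sigma^1_2(Z)$ definition. So $\BB$ is effective.

Let $\|k\in\dot H\|=\{s:k\in s\}$, which is a fixed point. For each $m$, the map $\Gamma$ sends $\bigcup_{k>m}\|k\in\dot H\|$ to the family of all finite sets. So $H$ is infinite. For $Y\in\UU$, the sets $e_m=\{s:s\setminus[0,m)\subset Y\}$ are fixed points and their union is everything. So some $e_m$ is in $G$, and then $H\setminus[0,m)\subset Y$.
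\end{proof}

\subsection{The model $M_\infty$}
Start with a countable $M\models\ptwo$ and $Z_0\in M$, and let $M_0=L[Z_0]^M$. Suppose that $M_i$ satisfies $\ptwo$ and ``every set is in $L[Z_i]$.'' Form $M_i[G_i]$ using Lemma \ref{LemmaLoc} if $i$ is even and Lemma \ref{LemmaUltra} if $i$ is odd. Let $g_i$ be the slalom or the set $H$ so obtained, and put
\[Z_{i+1}=Z_i\oplus g_i,\qquad M_{i+1}=L[Z_{i+1}]^{M_i[G_i]}.\]
This model contains $M_i$, since ``$Y\in L[Z_i]$'' is $\Sigma^1_2$. By Fact \ref{FactL} and Lemma \ref{LemmaForcing}, we have $M_i\prec_2M_{i+1}$ and the construction continues.

Let $M_\infty$ be the union of the $M_i$, for standard $i$. By the usual chain argument, $M_i\prec_2M_\infty$. Hence $M_\infty\models\ptwo$. Every wellorder of $M_\infty$ is isomorphic to one in $M_0$.

The next lemma is the combinatorial content of \cite{Ba84, RS85}.

\begin{lemma}\label{LemmaCover}
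Let $j$ be even. The following hold in $M_\infty$.
\begin{enumerate}
\item For every open set $U$ coded in $M_j$ and every $\varepsilon>0$, there is an open $U'\supset U$, with code arithmetical in $g_j$, such that $\lambda(U')<\lambda(U)+\varepsilon$.
\item A single null set contains all the null Borel sets of $M_j$.
\item A single meager set contains all the meager Borel sets of $M_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $S=g_j$, let $(C_k)$ enumerate the clopen sets, and put
\[O_m=\bigcup\{C_k:\exists n\geq m\ (k\in S(n)\wedge\lambda(C_k)\leq4^{-n})\}.\]
Then $\lambda(O_m)\leq2^{1-m}$. In $M_j$, any sequence of clopen sets of total measure at most $1$ can be cut into consecutive finite blocks so that the union $C_{f(n)}$ of the $n$th block has measure at most $4^{-n}$. Since $S$ captures $f$, each $O_m$ contains all but finitely many terms of the sequence.

For (1), apply this to a partition of $U$ into clopen sets, and let $U'$ be the union of a small $O_m$ and finitely many terms. For (2), cover a null set by open sets of measures at most $1/2,1/4,\dots$, partition each of them into clopen sets, and list all the parts in one sequence. Each point of the null set lies in infinitely many terms, and hence in $\bigcap_mO_m$.

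For (3), call a finite set $F$ of binary strings \textit{$n$-thick} if there are $0=l_0<\dots<l_{2^n}$ such that each string of length $l_i$, for $i<2^n$, has an extension in $F$ of length $l_{i+1}$. Given at most $2^n$ such sets, one string extends a member of each. Indeed, at step $i=0,1,\dots$, take an unused set whose $l_{i+1}$ is least. The current string has length at most the $l_i$ of that set, so we can extend it to a member of length $l_{i+1}$.

Let $\tau_n$ extend a member of each $n$-thick set coded in $S(n)$. The set
\[K=\{x:\exists^\infty n\ (x\res n)\tau_n\subset x\}\]
is a dense $G_\delta$. Let $D$ be a dense open set of $M_j$. In $M_j$ we can choose, for each $n$, an $n$-thick set of strings $\tau$ such that $[\sigma\tau]\subset D$ for all $\sigma$ of length $n$. As $S$ captures this sequence, $K\subset D$. So the complement of $K$ is as required.
\end{proof}

\subsection{Borel approximations}
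\begin{lemma}\label{LemmaModel}
In $M_\infty$, all $\SIGMA^1_2$ sets are Lebesgue-measurable and have the Baire property. If $N\prec_2M_\infty$ contains every $Z_i$, then in $N$ all $\SIGMA^1_2$ sets are Lebesgue-regular and Ramsey.
\end{lemma}
\begin{proof}
Let $A=\{x:\exists W\ T(x,W)\text{ is wellfounded}\}$, where $T(x,W)$ is a tree uniformly recursive in $x$, $W$, and a parameter $X$. For a wellorder $\alpha$, the normal form theorem gives trees $T_\alpha(x)$ which are illfounded exactly when some $T(x,W)$ has a rank function into $\alpha$. Let $B_{\alpha,\beta}$ be the set of $x$ for which stage $\beta$ of the decreasing iteration of
\[Y\mapsto\{s\in T_\alpha(x):\exists k\ sk\in Y\}\]
is a nonempty fixed point. These sets are contained in $A$. They, and their countable unions, are $\Delta^1_1$ uniformly in $X$ and the wellorders involved, and so they are Borel. By Lemma \ref{LemmaSpector}, in $M_\infty$ the set $A$ is the union of the $B_{\alpha,\beta}$. Replacing first $\alpha$ and then $\beta$ by isomorphic copies, we may take $\alpha,\beta\in M_0$.

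Call a Borel set a \textit{piece} if it is contained in a countable union of sets $B_{\alpha,\beta}$. Being a code of a piece is $\Sigma^1_2(X)$, and pieces are closed under countable unions. Fix an odd $i$ with $X\in M_i$, and let $\UU$ be the ultrafilter used over $M_i$. By selection in $M_i$, there is a single piece $B$ such that, in $M_i$:
\begin{enumerate}
\item[(a)] for rational $q$, if some piece contains a closed set of measure $>q$, then so does $B$;
\item[(b)] for each string $\sigma$, if some piece is comeager in $[\sigma]$, then so is $B$;
\item[(c)] for each finite set $s$, if some piece contains a set $[s,Y]$ with $Y\in\UU$, then $B$ contains such a set.
\end{enumerate}
Here $[s,Y]$ consists of the sets $s\cup x$ with $x\in[Y]^\omega$ lying entirely above $s$.

Still in $M_i$, let $C$ be any piece. Then $C\setminus B$ is null, since otherwise $B\cup C$ would contain a closed set of measure greater than $\lambda(B)$, contrary to (a). It is also meager, since otherwise it would be comeager in some $[\sigma]$, and by (b) so would $B$.

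Let $C^*$ be the closure of $C\setminus B$ under finite changes. We claim that $[Y]^\omega\cap C^*=\varnothing$ for some $Y\in\UU$. For each $s$, Lemma \ref{LemmaUltra} lets us choose $Y_s\in\UU$ such that $[s,Y_s]$ is contained in $C\setminus B$ or disjoint from it. Any two sets $[s,Y]$ with $Y\in\UU$ intersect, so (c) excludes the first alternative. Let $Y\in\UU$ be homogeneous for $C^*$. Choose $x=\{x_0<x_1<\cdots\}\subset Y$ with $x_{k+1}\in Y_s$ for all $s\subset[0,x_k]$. If $y$ differs finitely from $x$, then for large $k$ and $s=y\cap[0,x_k]$ we have $y\in[s,Y_s]$, so $y\notin C\setminus B$. Thus $x\notin C^*$, which proves the claim.

Once their witnesses are fixed, these three facts about $C\setminus B$ are $\Pi^1_1$, so they persist to $M_\infty$. There, $A\setminus B$ is covered by the sets $C\setminus B$ with $C$ a piece of $M_i$. By Lemma \ref{LemmaCover} with $j=i+1$, the set $A\setminus B$ is null and meager. Since $B\subset A$ is Borel, the first assertion follows. The claim also shows that no infinite subset of $H=g_i$ lies in $A\setminus B$.

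Now suppose that $X\in N$. Note that $N\models\pone$, and that $A^N=A\cap N$. Take $Y\in\UU$ homogeneous for $B$. If $[Y]^\omega\cap B=\varnothing$, then a final segment of $H$ contained in $Y$ is homogeneous for $A$, and it belongs to $N$. Otherwise the $\Sigma^1_2(X)$ statement ``$[Y]^\omega$ is a piece for some infinite $Y$'' is true. It then has a witness in $N$, which is homogeneous for $A$. So $A$ is Ramsey in $N$.

Finally, given $\varepsilon>0$, there are in $M_\infty$ open covers of $A$ and of its complement whose measures add up to less than $1+\varepsilon$. They are coded in some $M_j$ with $j$ even. By Lemma \ref{LemmaCover}(1), they can be enlarged to open sets coded in $N$ which obey the same bound. So $A$ is Lebesgue-regular in $N$.
\end{proof}

\section{Conclusions}\label{SectConclusion}
\begin{proof}[Proof of Theorems \ref{TheoremMain} and \ref{TheoremAll}]
Measurability and the Baire property imply $\ptwo$ by Lemma \ref{LemmaEasy}. Regularity and the two Ramsey statements imply $\pone+\DOM$ by Lemma \ref{LemmaDom}. By Theorem \ref{TheoremDet} and Fact \ref{FactKM}, they imply every $\Pi^1_3$ theorem of $\ptwo$.

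Conversely, suppose that $\ptwo$ does not prove $\forall X\,\phi(X)$, where $\phi$ is $\Sigma^1_2$. Take a countable $M\models\ptwo$ and $Z_0\in M$ with $M\models\lnot\phi(Z_0)$, and build $M_\infty$. As $M_0\prec_2M$ and $M_0\prec_2M_\infty$, we have $M_\infty\models\lnot\phi(Z_0)$. By Lemma \ref{LemmaModel} with $N=M_\infty$, all the statements in the two theorems hold in $M_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremSeparation}]
Build $M_\infty$ from a countable $\beta$-model $M$ of $\ptwo$, with $Z_0=\varnothing$. Its wellorders are isomorphic to wellorders of $M$, so it is a $\beta$-model. Let $N$ consist of the sets which are $\Delta^1_2(Z_i)$ in $M_\infty$ for some $i$. Kond\^o's theorem holds in $M_\infty$ \cite[VI.2]{Simpson}, so every nonempty $\Sigma^1_2(Z_i)$ class has a $\Delta^1_2(Z_i)$ member. Hence $N\prec_2M_\infty$. Thus $N$ is a $\beta$-model of $\pone$, and Lemma \ref{LemmaModel} applies to it.

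Let $P$ be the complete $\Pi^1_2$ set of $M_0$. It is not $\Sigma^1_2$ in $M_0$. By Lemma \ref{LemmaForcing}(3) and induction on $i$, it is not $\Sigma^1_2(Z_i)$ in $M_i$, and so $P\notin N$. The formula defining $P$ has the same extension in $N$ as in $M_0$. Therefore $\PI^1_2$-Comprehension fails in $N$.
\end{proof}

We do not know whether the Ramsey property for $\SIGMA^1_3$ sets, or for all projective sets, has any $\Pi^1_3$ consequences beyond those of $\ptwo$.

The argument of \S\ref{SectDet} also has a purely recursion-theoretic consequence, in the spirit of \cite{So78}. It says that $n$ functions, subject only to growth conditions, suffice to solve a game with $n$ priorities. We state it in $\zfc$.

\begin{theorem}
Let $c:\N^{<\N}\to\{1,\dots,n\}$. Suppose that, for $1\leq i\leq n$, the function $h_i$ eventually dominates every function which is $\Delta^1_2$ in $c\oplus h_1\oplus\dots\oplus h_{i-1}$. Then the set of positions from which I wins the parity game given by $c$ is arithmetical in $c\oplus h_1\oplus\dots\oplus h_n$.
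\end{theorem}
\begin{proof}
The statement that every $\Phi_c$ has a stable run is $\Pi^1_3$. By Lemmas \ref{LemmaDom} and \ref{LemmaStable} and Theorem \ref{TheoremMain}, it is provable in $\ptwo$, and so it is true. By Kond\^o's theorem, some stable run of $\Phi_c$ is $\Delta^1_2(c)$. Its set $V_\varnothing$ is the set of winning positions.

Illfounded trees recursive in $c$ and the run have $\Delta^1_2(c)$ branches. Apply Lemma \ref{LemmaRemove} with $g=h_1$ to the innermost fixed point. It shows that the restriction of the run to addresses of length less than $n$ is a stable run of an operator of arity $n-1$ with parameter $c\oplus h_1$. Repeat this with $h_2,\dots,h_n$. At the end, $V_\varnothing$ is the value of an operator of arity $0$ with parameter $c\oplus h_1\oplus\dots\oplus h_n$, and so it is arithmetical in that parameter.
\end{proof}

\end{document}
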